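\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}


\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}

\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Zp}{\bbZ_{(p)}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Qd}{Qd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spheres with prime power isotropy]
{A short construction of group actions on spheres with prime power isotropy}
\author{Claude}
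\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambleton and Yal\c c\i n proved that a finite group of rank two acts on a finite complex $X\simeq S^m$ with rank one prime power isotropy exactly when it is $\Qd(p)$-free. We give a simpler proof of this result, and of their general theorem on gluing representations of Sylow subgroups. The homotopy fiber of an explicit map to $S^3$ replaces the homological algebra over the orbit category. As a result, spherical fibrations are needed only over a finite complex, where they can be built directly.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:introduction}

A finite group $G$ acts on the unit sphere $S(V)$ of each of its representations, but character theory limits the isotropy subgroups of these actions. There is more freedom if the sphere is replaced by a finite $G$-CW-complex of the same homotopy type, and one would like to know how small the isotropy can then be.

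The \emph{rank} of a finite group is the largest $r$ for which it contains $(\bbZ/p)^r$, for some prime $p$. An action has \emph{rank one isotropy} if each isotropy subgroup has rank at most one. Smith theory excludes such actions on finite complexes $X\simeq S^m$ when $G$ has rank three or more, and Swan \cite{swan-periodic} constructed free actions when $G$ has rank one. Hambleton and Yal\c c\i n settled the remaining case \cite[Theorem A]{hy}. Our purpose is to give a simpler proof of their result.

\begin{thma}
For a finite group $G$ of rank two, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ is $\Qd(p)$-free;
\item there is a finite $G$-CW-complex $X\simeq S^m$ with rank one prime power isotropy;
\item there is a finite $G$-CW-complex $X\simeq S^m$ with rank one isotropy.
\end{enumerate}
\end{thma}

Here $\Qd(p)=(\bbZ/p)^2\rtimes SL_2(p)$. The group $G$ is called \emph{$\Qd(p)$-free} if there is no odd prime $p$ for which $G$ has subgroups $O\trianglelefteq L$ with $|O|$ prime to $p$ and $L/O\cong \Qd(p)$.

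The implication (iii) $\Rightarrow$ (i) comes from \cite[Theorem 3.3]{unlu} and \cite[Proposition 5.4]{hy-rankone}, and we include a short proof. The substance of Theorem A is the construction of $X$. Its input is a collection of representations of the following kind. Fix a Sylow subgroup $G_p$ for each prime $p$ dividing $|G|$.

\begin{definition}
A unitary representation $V_p$ of $G_p$ \emph{respects fusion} if its character takes equal values on elements of $G_p$ that are conjugate in $G$. A \emph{$G$-invariant family} of dimension $n\geq 1$ consists of one such representation $V_p$, of complex dimension $n$, for each $p \mid |G|$.
\end{definition}

Jackson \cite{jackson} found suitable representations for the $\Qd(p)$-free groups of rank two. As in \cite{hy}, we quote this character-theoretic result, and the problem is to glue the spheres $S(V_p)$ into a single finite $G$-complex. We write $kV$ for $V^{\oplus k}$.

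\begin{thmb}
Let $G$ be any finite group and $\{V_p\}$ a $G$-invariant family of dimension $n$. For some $k\geq 1$ there is a finite $G$-CW-complex $X\simeq S^{2kn-1}$, with prime power isotropy, which contains each $S(kV_p)$ as a $G_p$-subcomplex in such a way that $S(kV_p)^P\to X^P$ is a $\Zp$-homology isomorphism for all $P\leq G_p$.
\end{thmb}

This is \cite[Theorem B]{hy}, with an inclusion in place of a zigzag of $p$-local $G_p$-equivalences. See \cite[\S 1]{hy} for an earlier version sketched by Petrie and for related results of tom Dieck, and see \cite{hy-survey} for a recent survey. The only complete proof known to us is the one in \cite{hy}. We keep its general plan: find a $G$-space $E$ with the right fixed sets, approximate it by a finite complex in the manner of Oliver and Petrie \cite{oliver-petrie}, and remove a finiteness obstruction by taking joins.

In \cite{hy}, the space $E$ fibers over a finite-dimensional, but generally infinite, contractible complex with $p$-locally acyclic fixed sets. That base is obtained from a theorem on finite projective dimension over the orbit category, two Eilenberg swindles, and a realization result for chain complexes; the first and last of these come from \cite{hpy}. The fibration over it is supplied by a theorem of Klaus \cite{klaus} and \"Unl\"u--Yal\c c\i n \cite{unlu-yalcin}.

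Our observation is that the base need not be finite-dimensional. It only has to \emph{map to} a finite complex $K$ with prime power isotropy. This simplifies the proof in three places.
\begin{enumerate}[(1)]
\item The base can be written down. It is the homotopy fiber of a map $K\to S^3$, where $K$ is the join of two mapping tori. No modules over the orbit category are used.
\item The fibration is pulled back from $K$. Over a finite complex it can be built one cell at a time, without obstruction cocycles and without any control on the cell structure of the total space. We prove what is needed instead of quoting it.
\item The fixed sets of $E$ have finitely generated integral homology in each degree, so the ordinary Hurewicz theorem suffices for attaching cells. Projectivity of the leftover homology is read off from the finite pairs $(X,S(kV_p))$, so the dimension of $E$ plays no role.
\end{enumerate}

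Several ingredients are due to others. Equivariant self-maps of degree zero go back to Conner and Floyd \cite{conner-floyd}. Leary and Nucinkis \cite{leary-nucinkis} used their telescopes to obtain prime power isotropy, and Cappell, Weinberger and Yan \cite[Lemmas 11 and 12]{cwy} used their mapping tori to remove fixed points. Killing obstructions by fiber joins is the method of Connolly and Prassidis \cite{connolly-prassidis}, developed equivariantly in \cite{unlu, klaus, ilhan, unlu-yalcin}. Apart from standard algebraic topology, including Smith theory and Serre's finiteness theorems, our proof of Theorem B uses only three classical facts about projective modules, stated in Theorem \ref{thm:swan}.

Section \ref{sect:acyclic} constructs the base and Section \ref{sect:fibration} constructs $E$. The cells are attached in Section \ref{sect:cells}, and Theorems A and B are proved in Section \ref{sect:main}.

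\section{An acyclic space over a finite complex}
\label{sect:acyclic}

We assume $G\neq 1$, since otherwise there is nothing to prove, and we work with compactly generated spaces. Let $\cP$ be the set of subgroups of $G$ of prime power order, including the trivial subgroup. Put $R_P=\Zp$ if $P$ is a nontrivial $p$-group, and $R_1=\bbZ$. An \emph{$R$-equivalence} is a map inducing an isomorphism on $H_*(-;R)$. A space has \emph{finite type} if each of its integral homology groups is finitely generated.

Joins commute with taking fixed sets, preserve $R$-equivalences, and preserve the class of finite $G$-CW-complexes with isotropy in $\cP$. The join of two nonempty path connected spaces is simply connected. We write $X^{*m}$ for the $m$-fold join, so that $S(V)^{*m}=S(mV)$.

This section establishes the following result.

\begin{proposition}\label{pro:base}
There is a $G$-map $B\to K$, where $K$ is a finite $G$-CW-complex with isotropy in $\cP$, and $B$ is a $G$-space such that $B^P$ is simply connected, $R_P$-acyclic and of finite type for all $P\in\cP$.
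\end{proposition}

We begin with a well-known lemma (see \cite[Lemma 14]{leary}).

\begin{lemma}\label{lem:degreezero}
Let $H$ be a finite group whose order is not a prime power, and let $U_H$ be the orthogonal complement of the fixed line in $\bbC H$. Then $S=S(U_H)$ has an $H$-equivariant self-map of degree zero.
\end{lemma}

\begin{proof}
For each $p\mid |H|$ choose a Sylow subgroup $H_p$. Projecting $\sum_{h\in H_p}h$ to $U_H$ and normalizing gives a point $x_p\in S$ with isotropy $H_p$. Choose integers $a_p$ with $1+\sum_p a_p[H:H_p]=0$. Take a small round disc $D_p$ about $x_p$, and collapse the boundary of each translate $hD_p$ to a point. The quotient is a copy of $S$ with an extra sphere attached at each point $hx_p$.

As a based $H_p$-space, $D_p/\partial D_p$ is homeomorphic to $(S,x_p)$. It is a suspension, because $H_p$ fixes the tangent vector $ix_p$. Hence there is a based $H_p$-map $D_p/\partial D_p\to S$ of degree $a_p$. Use the translates of these maps on the extra spheres, and the identity on $S$. Since $H$ preserves orientation, the resulting $H$-map has degree $1+\sum_p a_p[H:H_p]=0$.
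\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:base}]
Consider the product of coinduced spaces
$$M=\prod_{H\leq G,\ H\notin\cP}\Map_H(G,S(U_H)),$$
which is a point if $G\in\cP$. This is a connected product of spheres with a smooth $G$-action, so it is a finite $G$-CW-complex. For $H\notin\cP$ it maps $H$-equivariantly to $S(U_H)$, so $M^H=\emptyset$. The maps of Lemma \ref{lem:degreezero} induce a $G$-map $\varphi\colon M\to M$. If we forget the action, $\varphi$ is a product of maps of degree zero, and so is null-homotopic.

Make $\varphi$ cellular by a $G$-homotopy, and let $T$ be its mapping torus. Then $T$ is a finite $G$-CW-complex with isotropy in $\cP$. The projection $T\to S^1$ is $G$-invariant, and it is a $\bbZ$-equivalence by the Wang sequence. For a nontrivial $p$-subgroup $P$, Smith theory shows that $T^P\to S^1$ is an $\bbF_p$-equivalence. As the complexes are finite, it is a $\Zp$-equivalence. In particular $T^P$ is nonempty and connected.

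Put $K=T*T$, and let $B\to K$ be the homotopy fiber of
$$\psi\colon K\to S^1*S^1=S^3.$$
Since $G$ acts trivially on $S^3$, the space $B$ is a $G$-space and $B^P$ is the homotopy fiber of $\psi^P\colon K^P\to S^3$. For $P\in\cP$, this map is an $R_P$-equivalence between simply connected finite complexes. As $\pi_2(S^3)=0$, the space $B^P$ is simply connected. By Serre's theorems its homotopy groups, and hence its reduced homology groups, are finitely generated and vanish after tensoring with $R_P$.
\end{proof}

\section{Equivariant spherical fibrations}
\label{sect:fibration}

Fix a $G$-invariant family $\{V_p\}$ of dimension $n$. We now construct the space that our finite complex will approximate.

\begin{proposition}\label{pro:target}
There are an integer $k\geq 1$, a $G$-space $E$, and $G_p$-maps $j_p\colon S(kV_p)\to E$ for $p\mid |G|$, with the following properties:
\begin{enumerate}[\rm (i)]
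\item $j_p^P$ is an $R_P$-equivalence for every $P\leq G_p$;
\item for $P\in\cP$, the space $E^P$ is either empty or simply connected of finite type;
\item for $P\in\cP$, the group $N_G(P)$ acts trivially on $H_*(E^P;R_P)$.
\end{enumerate}
\end{proposition}

The obstructions we meet are killed by the next lemma. Versions of it underlie \cite{klaus, unlu-yalcin}; see also \cite{libman} for the homotopy groups involved.

\begin{lemma}\label{lem:join}
Let $V\neq 0$ be a unitary representation of a finite group $H$, and let $A_m=\Map_H(S(mV),S(mV))$, based at the identity. For each $i\geq 1$ there is an $m\geq 1$ such that the map $A_1\to A_m$, $u\mapsto u^{*m}$, is zero on $\pi_i$.
\end{lemma}

\begin{proof}
Choose $r$ with $2r>i+1$. We first show that $\pi_i(A_r)$ is finite. Filter $S=S(rV)$ by $H$-subcomplexes, adding one orbit type $H/Q$ at a time, with larger isotropy first. Restricting maps to these subcomplexes gives a finite tower of fibrations with $A_r$ at the top. The fiber belonging to $Q$ is the space of $W$-maps $S^Q\to S^Q$ that are the identity on $S^{>Q}=\bigcup_{Q'>Q}S^{Q'}$, where $W=N_H(Q)/Q$. The group $W$ acts freely outside $S^{>Q}$. By obstruction theory, $\pi_i$ of this fiber is finite provided that the finitely generated groups
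$$H^s\bigl(\Hom_{W}(C_*(S^Q,S^{>Q}),\,\pi_{s+i}(S^Q))\bigr),\qquad s\geq 0,$$
are finite.

The sphere $S^Q$ has odd dimension $d\geq 2r-1$, so $\pi_{s+i}(S^Q)$ is finite unless $s=d-i$. In that case it suffices to show that $H^{d-i}(S^Q,S^{>Q};\bbQ)=0$. Since $Q$ is an isotropy group, $V^{Q'}\neq V^Q$ for $Q'>Q$. Thus $\dim S^{>Q}\leq d-2r<d-i-1$. Also $0<d-i<d$, so the exact sequence of the pair gives the required vanishing. Hence $\pi_i(A_r)$ is finite.

Let $m\geq r$ be a multiple of $|\pi_i(A_r)|$, and let $\alpha\in\pi_i(A_1)$. The class $\beta=\alpha*\id*\dots*\id\in\pi_i(A_m)$ comes from $\pi_i(A_r)$, so $m\beta=0$. In the monoid $A_m$, the class $\alpha^{*m}$ is the pointwise product of $m$ conjugates of $\beta$ by permutation matrices. These matrices lie in the connected group $U(m)$, which acts on $mV=V\otimes\bbC^m$ by $H$-maps. So each conjugate equals $\beta$, and $\alpha^{*m}=m\beta=0$.
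\end{proof}

Each $H\in\cP$ can be conjugated into some $G_p$. Let $V_H$ be the resulting pullback of $V_p$. Its character does not depend on the choices, so the representations $V_H$ are compatible, up to isomorphism, with restriction and conjugation.

A \emph{$G$-fibration} is a $G$-map with the equivariant homotopy lifting property, and a \emph{weak $H$-equivalence} is an $H$-map that is a weak equivalence on all fixed sets.

\begin{definition}
Let $L$ be a $G$-CW-complex with isotropy in $\cP$. A $G$-fibration $Y\to L$ has \emph{weight $k$} if for each $b\in L$ there is a weak $G_b$-equivalence from $S(kV_{G_b})$ to the fiber $Y_b$.
\end{definition}

The $m$-fold fiber join of a $G$-fibration of weight $k$ is a $G$-fibration of weight $mk$: paths are lifted in each join coordinate separately. Any $G$-map can be replaced by its mapping path fibration, a $G$-fibration whose fibers are the homotopy fibers of the map.

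We also use the standard gluing theorem for homotopy fibers \cite{puppe}. Consider a map of homotopy pushouts $Y_1\cup_{Y_0}Y_2\to L_1\cup_{L_0}L_2$, induced by compatible maps $Y_i\to L_i$. If $Y_0\to Y_1$ and $Y_0\to Y_2$ induce weak equivalences on all homotopy fibers, then so do the maps from $Y_1$ and $Y_2$ to the pushout.

\begin{lemma}\label{lem:fibration}
Every finite $G$-CW-complex $K$ with isotropy in $\cP$ is the base of a $G$-fibration of some weight $k\geq 1$.
\end{lemma}

\begin{proof}
Over the $2$-skeleton there is a complex $G$-vector bundle with fibers $V_{G_b}$. Indeed, take $G\times_H V_H$ over each $0$-cell $G/H$. For $j\leq 1$, an $H$-vector bundle with fibers $V_H$ over the trivial $H$-space $S^j$ is a product, because the group of $H$-automorphisms of $V_H$ is connected. So the bundle extends over the $1$-cells and $2$-cells. Its sphere bundle gives a $G$-fibration of weight one.

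We add the remaining cells one at a time. Suppose that $Y\to L$ has weight $k$, and that $L'=L\cup (G/H\times D^{j+1})$ has attaching map $a\colon S^j\to L^H$, with $j\geq 2$. Put $S=S(kV_H)$, and let
$$\cM=\{(c,u)\mid c\in L^H,\ u\in\Map_H(S,Y_c)\}.$$
The projection $\cM\to L^H$ is a fibration, being a pullback of $\Map_H(S,Y)\to\Map_H(S,L)$. Let $b$ be the image under $a$ of the base point, and choose a weak $H$-equivalence $\iota\colon S\to Y_b$. Composition with $\iota$ is a weak equivalence from $\Map_H(S,S)$ to the fiber of $\cM$ over $b$. So $a$ has a lift to $\cM$ based at $(b,\iota)$ if and only if the class
$$\partial[a]\in\pi_{j-1}(\Map_H(S,S),\id)$$
vanishes. If we replace $Y$ by its $m$-fold fiber join and $\iota$ by $\iota^{*m}$, this class is replaced by $(\partial[a])^{*m}$. This is naturality of $\partial$ for the map $(c,u)\mapsto(c,u^{*m})$. By Lemma \ref{lem:join}, after changing $k$ to a multiple, we may assume that the lift exists.

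The lift is an $H$-map $\theta\colon S^j\times S\to Y$ covering $a$. It is a weak $H$-equivalence on one fiber, and hence on all fibers, because $S^j$ is connected. Form the $G$-map
$$Y'=Y\cup_\theta \bigl(G\times_H(D^{j+1}\times S)\bigr)\longrightarrow L'.$$
By the gluing theorem, applied to each fixed set, the inclusion of $Y'_c$ into the homotopy fiber over $c$ is a weak $G_c$-equivalence for every $c\in L'$. So the mapping path fibration of $Y'\to L'$ has weight $k$. After finitely many steps we reach $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:target}]
Take $B\to K$ from Proposition \ref{pro:base}. Let $E_0\to B$ be the pullback of a $G$-fibration of weight $l$ over $K$. The fiber over a point of $B^{G_p}$ gives a $G_p$-map $S(lV_p)\to E_0$, and for $P\leq G_p$ we obtain a homotopy fiber sequence
$$S(lV_p)^P\to E_0^P\to B^P.$$
The base is simply connected, $R_P$-acyclic and of finite type. By the Serre spectral sequence, the first map is an $R_P$-equivalence and $E_0^P$ has finite type. The fiber is empty or an odd-dimensional sphere, so $E_0^P$ is empty or path connected. In the second case, $N_G(P)$ acts by signs on $\widetilde H_*(E_0^P;R_P)\cong R_P$.

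Now put $E=E_0*E_0$ and $k=2l$, and let $j_p$ be the join of two copies of $S(lV_p)\to E_0$. The nonempty fixed sets become simply connected and the signs are squared. This proves (i)--(iii) for $P\leq G_p$, and every $P\in\cP$ is conjugate to such a subgroup.
\end{proof}

\section{Attaching cells}
\label{sect:cells}

Fix $k$, $E$ and $j_p$ as in Proposition \ref{pro:target}, and write $S_p=S(kV_p)$. An \emph{approximation} is a $G$-map $f\colon X\to E$, where $X$ is a finite $G$-CW-complex with isotropy in $\cP$ that contains each $S_p$ as a $G_p$-subcomplex, and $f|_{S_p}=j_p$. For example, the maps $j_p$ induce an approximation
$$f_0\colon \coprod_{p\mid |G|} G\times_{G_p}S_p\to E.$$
We call $f$ \emph{good at $P\in\cP$} if $f^P$ is an $R_P$-equivalence. This depends only on the conjugacy class of $P$. For $P\leq G_p$, it holds exactly when the inclusion $S_p^P\to X^P$ is an $R_P$-equivalence. Our goal in this section is the following.

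\begin{proposition}\label{pro:approx}
There are an approximation $f\colon X\to E$ and an integer $N>2kn-1$ such that
\begin{enumerate}[\rm (i)]
\item $f$ is good at every nontrivial $P\in\cP$;
\item $X$ is simply connected, and $f$ is an isomorphism on $H_i(-;\bbZ)$ for $i\neq N$;
\item $H_N(X;\bbZ)$ is a finitely generated projective $\bbZ G$-module.
\end{enumerate}
\end{proposition}

The algebra that we need is contained in Swan \cite[\S\S 6--9]{swan-induced}.

\begin{theorem}[Swan]\label{thm:swan}
Let $W$ be a finite group.
\begin{enumerate}[\rm (a)]
\item A finitely generated projective $\Zp W$-module is determined up to isomorphism by its rational character.
\item A finitely generated projective $\bbZ W$-module has a free submodule of finite index prime to any given positive integer.
\item The reduced projective class group $\widetilde K_0(\bbZ W)$ is finite.
\end{enumerate}
\end{theorem}

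We recall the effect of attaching cells. Let $P\in\cP$ and $W=N_G(P)/P$, and write $\pi_*(f^P)$ and $H_*(f^P)$ for the relative groups of $f^P\colon X^P\to E^P$. An element of $\pi_s(f^P)$ tells us how to attach a cell $G/P\times D^s$ to $X$ and extend $f$ over it. This adds a free $W$-orbit of cells to $X^P$, and it changes $X^Q$ only when $Q$ is conjugate to a subgroup of $P$.

Suppose that $X^P$ and $E^P$ are simply connected, that $s\geq 2$, and that $H_i(f^P)=0$ for $i<s$. Then $\pi_s(f^P)\cong H_s(f^P)$ by the Hurewicz theorem. We can therefore attach cells along any $x_1,\dots,x_t\in H_s(f^P)$. The new map $f'$ fits into an exact sequence
$$0\to H_{s+1}(f^P)\to H_{s+1}(f'^P)\to(\bbZ W)^t\xrightarrow{(x_i)} H_s(f^P)\to H_s(f'^P)\to 0,$$
and the other relative homology groups are unchanged. If $H_s(f^P;R_P)$ is a finitely generated free $R_PW$-module, then by clearing denominators we may take the $x_i$ to be a basis. This removes that module from $H_*(f^P;R_P)$ and leaves the other degrees alone. We call this operation \emph{cancelling} a free module.

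\begin{lemma}\label{lem:projective}
Let $P\in\cP$ with $E^P\neq\emptyset$, and let $f\colon X\to E$ be an approximation that is good at all $Q\in\cP$ with $Q>P$. Choose $N>\dim X$. After attaching finitely many cells of type $G/P$, we may assume that
\begin{enumerate}[\rm (i)]
\item $X^P$ is simply connected and $H_i(f^P)=0$ for $i\leq N$;
\item $f^P$ is an isomorphism on $H_i(-;R_P)$ for $i\neq N$;
\item $J=H_N(X^P;R_P)\cong H_{N+1}(f^P;R_P)$ is a finitely generated projective $R_PW$-module, which is free if $P\neq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First attach $1$-cells and $2$-cells to make $X^P$ simply connected; $f$ extends because $E^P$ is simply connected. Then, for $s=2,\dots,N$, attach $s$-cells along generators of $H_s(f^P)$. Finitely many suffice because $E^P$ has finite type. This gives (i). Write $R=R_P$. We now have $\dim X\leq N$, and $H_i(E^P;R)=0$ for $i\geq N$ because $N>\dim S_p$. This gives (ii) and the isomorphism in (iii). As a module of top-dimensional cycles, $J$ is finitely generated and free over $R$.

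\smallskip
\emph{The module $J$ is projective.} By transfer in $\Ext^1_{RW}(J,-)=H^1(W;\Hom_R(J,-))$, it suffices to show that $J\otimes\Zp$ is projective over a Sylow $p$-subgroup $D$ of $W$, for each $p\mid |G|$ that is not invertible in $R$. For such a prime $P$ is a $p$-group, so after conjugating we may assume that $P\leq G_p$ and $D=N_{G_p}(P)/P$.

By (ii), the $\Zp$-homology of the pair $(X^P,S_p^P)$ is $J\otimes\Zp$, concentrated in degree $N$. Let $\Sigma$ be the union of $S_p^P$ and the subcomplexes $S_p^P\cup X^Q$ for $1\neq Q/P\leq D$. Each of these is $\Zp$-acyclic relative to $S_p^P$, by excision and goodness at $Q$. They are closed under intersection, so $H_*(\Sigma,S_p^P;\Zp)=0$ by Mayer--Vietoris. The cellular chains $C_i=C_i(X^P,\Sigma;\Zp)$ therefore form an exact sequence
$$0\to J\otimes\Zp\to C_N\to\dots\to C_0\to 0.$$
Since $D$ acts freely outside $\Sigma$, each $C_i$ is a free $\Zp D$-module. Hence the sequence splits, and $J\otimes\Zp$ is projective.

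\smallskip
\emph{The module $J$ is free if $P\neq 1$.} We use the character argument of \cite{oliver-petrie} and \cite{hy}. Let $1\neq w\in W$, and write $\langle w\rangle=Q/P$. If $Q\notin\cP$, then $X^Q$ is empty. If $Q\in\cP$, then by goodness $X^Q$ is empty or has the rational homology of an odd-dimensional sphere. In all cases $\chi(X^Q)=0$. Outside degree $N$, the space $X^P$ has the rational homology of an odd-dimensional sphere, with trivial $W$-action by Proposition \ref{pro:target}(iii). The Lefschetz formula gives
$$0=\chi(X^Q)=1-1+(-1)^N\tr(w\mid J).$$
So the character of $J$ vanishes away from the identity, and is an integer multiple of the regular character. By Theorem \ref{thm:swan}(a), $J$ is free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:approx}]
Start with $f_0$, and treat the conjugacy classes of nontrivial $P\in\cP$ in decreasing order of $|P|$. If $E^P$ is empty, then so is $X^P$, and $f$ is already good at $P$. Otherwise apply Lemma \ref{lem:projective} and cancel the free module $J$. This makes $f$ good at $P$ without changing the fixed sets already treated. Finally, apply Lemma \ref{lem:projective} with $P=1$.
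\end{proof}

\section{Proofs of the main theorems}
\label{sect:main}

It remains to remove one projective module. As in \cite{hpy, hy}, we do this by a join. All tensor products below are over $\bbZ$, with the diagonal action. Recall that the tensor product of a free (or projective) $\bbZ G$-module with a $\bbZ$-free module is free (or projective).

\begin{lemma}\label{lem:stablyfree}
Let $J$ be a finitely generated projective $\bbZ G$-module. After adding a finitely generated free module to $J$, both $J\otimes J$ and $J^{\oplus m}$ are free, for some $m\geq 1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:swan}(c), some $J^{\oplus m}$ is stably free. By Theorem \ref{thm:swan}(b), there are free submodules $F_1,F_2\subseteq J$ of coprime finite indices. The complexes $F_i\to J$ are $\bbZ$-free resolutions of finite groups of coprime orders, so their tensor product
$$0\to F_1\otimes F_2\to (F_1\otimes J)\oplus(J\otimes F_2)\to J\otimes J\to 0$$
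is exact. Its first two terms are free and its last is projective, so $J\otimes J$ is stably free. Adding $(\bbZ G)^r$ to $J$ adds free modules of rank at least $r$ to both $J^{\oplus m}$ and $J\otimes J$. For large $r$, both become free.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $f\colon X\to E$ from Proposition \ref{pro:approx}, and let $J=H_N(X)$. Attaching a cell $G\times D^N$ trivially, with $f$ constant on each disc, adds a copy of $\bbZ G$ to $J$. So by Lemma \ref{lem:stablyfree} we may assume that $J\otimes J$ and $J^{\oplus m}$ are free.

We have $\widetilde H_*(X)=\bbZ\oplus J$, in degrees $2kn-1$ and $N$, and $f_*$ is the projection onto the trivial module $\bbZ$. By the K\"unneth theorem, the relative homology of
$$f^{*m}\colon X^{*m}\to E^{*m}$$
consists of the modules $(J^{\otimes i})^{\oplus\binom{m}{i}}$ for $1\leq i\leq m$, in distinct degrees. All of them are free. Cancel them in turn, beginning in the lowest degree, by attaching free cells. We obtain a simply connected finite $G$-CW-complex $X'\supseteq X^{*m}$, with isotropy in $\cP$, and a $\bbZ$-equivalence $X'\to E^{*m}$ extending $f^{*m}$.

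The fixed sets of nontrivial subgroups were not changed, so $(X')^P\to (E^{*m})^P$ is an $R_P$-equivalence for every $P\in\cP$. The complex $X'$ contains $S_p^{*m}=S(kmV_p)$, on which the map restricts to $j_p^{*m}$. Hence the inclusion $S(kmV_p)^P\to (X')^P$ is an $R_P$-equivalence for all $P\leq G_p$. Taking $P=1$, Whitehead's theorem gives $X'\simeq S^{2kmn-1}$. This proves the theorem, with $km$ in place of $k$.
\end{proof}

For Theorem A we use the following form of Jackson's result on $p$-effective characters.

\begin{theorem}[{Jackson \cite[Theorem 47]{jackson}}]\label{thm:jackson}
Let $G$ be a $\Qd(p)$-free finite group of rank two. For each $p\mid |G|$ there is a nonzero unitary representation $V_p$ of $G_p$ that respects fusion and has $V_p^A=0$ for every subgroup $A\cong(\bbZ/p)^2$ of $G_p$.
\end{theorem}

\begin{proof}[Proof of Theorem A]
Assume (i). Suitable multiples of the representations in Theorem \ref{thm:jackson} have a common dimension, and so form a $G$-invariant family $\{V_p\}$. Let $X$ be the complex given by Theorem B. Each isotropy subgroup of $X$ is conjugate to a subgroup $P$ of some $G_p$. Since $X^P$ is nonempty, so is $S(kV_p)^P$. Hence $P$ contains no copy of $(\bbZ/p)^2$. This proves (ii), which clearly implies (iii).

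Assume (iii), and suppose that $L/O\cong\Qd(p)$ for some $O\trianglelefteq L\leq G$, with $p$ odd and $|O|$ prime to $p$. We use the Borel--Smith conditions, as in \cite[Proposition 5.14]{hy-orbit}. A Sylow $p$-subgroup $P$ of $L$ is nonabelian of order $p^3$ and exponent $p$. For $Q\leq P$, the set $X^Q$ is a mod $p$ homology sphere of some dimension $\nu(Q)-1$, where $\nu(Q)=0$ means that it is empty. Thus $\nu$ vanishes on subgroups of rank two. Borel's formula \cite[Chapter XIII, Theorem 2.3]{borel} states that
$$\nu(Q_0)-\nu(Q_1)=\sum_{Q_0<Q<Q_1}\bigl(\nu(Q)-\nu(Q_1)\bigr)$$
whenever $Q_0\trianglelefteq Q_1\leq P$ and $Q_1/Q_0\cong(\bbZ/p)^2$.

Let $Z$ be the center of $P$. Every subgroup of $P$ properly containing $Z$ has rank two, so the formula for $Z\trianglelefteq P$ gives $\nu(Z)=0$. Let $A\leq P$ correspond to the normal subgroup $(\bbZ/p)^2$ of $\Qd(p)$. It contains $Z$. Its subgroups of order $p$ are conjugate in $L/O$, and hence in $L$ by Sylow's theorem, so $\nu$ vanishes on all of them. The formula for $1\trianglelefteq A$ now gives $\nu(1)=0$. Thus $X$ is empty, a contradiction. This proves (i).
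\end{proof}

\end{document}
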